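# Exact thermalization dynamics of a digitally simulated U(1) gauge theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cold-atom experiments show that the spin-1/2 U(1) quantum link model forgets its initial state. We prove this for the Trotterized model at one step size, where the pair-creation gate is dual-unitary for every fermion mass. For all but countably many masses, every gauge-invariant Fock state relaxes exponentially, in the thermodynamic limit, to the infinite-temperature gauge ensemble on every finite interval. The result extends to arbitrary entangled states once a size-independent number of links at one end has definite flux. The matter density follows a closed-form law. Two variants of the pulse sequence give exact relaxation laws at finite size for every mass. The proofs use no eigenstate thermalization hypothesis, spectral assumption, randomness or time average.

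---

How an isolated gauge theory reaches equilibrium is a basic question of nonequilibrium physics. Zhou *et al.* [1] studied it for the U(1) quantum link model in a 71-site Bose–Hubbard simulator. They followed the matter density after quenches from a few gauge-invariant states and found that it approached thermal values obtained by exact diagonalization. For the massless quench this was the infinite-temperature value. Such data cannot establish what happens for all initial states, all local observables and arbitrarily large systems.

Rigorous results are more restricted. Pilatowsky-Cameo and Choi [2] proved thermalization of typical states at high temperature, assuming nondegenerate energy gaps. Shiraishi and Tasaki [3] treated free fermions. Recently Shiraishi [4] proved subsystem thermalization from every computational-basis state of nontrivial filling in an XX chain with a vanishingly small perturbation. That result concerns infinite-time averages, and it leaves truly interacting systems as an open problem.

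In discrete time, dual-unitary circuits [5,6] and their face versions [7,8] thermalize exactly from special "solvable" initial states [8,9]. On the constrained Hilbert space of the link model, exact results exist for an integrable cellular automaton [10,11] and for Wang's golden-ratio circuit [12]. The latter is the closest earlier model. It is solvable from any matrix product state because evolved operators keep a finite bond dimension, and it appears to be the single point $z=-1$ of the family studied below.

Here we prove thermalization of an interacting gauge theory from all of its Fock states, with fixed couplings and at finite times. We keep the Hamiltonian terms, Gauss's law and observable of Ref. [1], but evolve in discrete Trotter steps, as a digital simulator does.

Label the links $j=0,\dots,L+1$, hold the two end links fixed, and write $n_j=S^z_j+\frac12$. Gauss's law fixes the matter occupation between links $j$ and $j+1$ to be $\nu_j=1-n_j-n_{j+1}$. Physical Fock states are therefore binary strings with no adjacent ones, which we call admissible. The fully matter-filled state of Ref. [1] is $00\cdots0$. Up to a constant and phases of the basis states, the Hamiltonian is [1,13]

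$$H=\sum_{j=1}^{L}\Big[\frac{\kappa}{2}P_{j-1}X_jP_{j+1}-2m\,n_j\Big],\tag{1}$$

where $P_j=1-n_j$ and $X_j$ flips link $j$. Its first-order Trotter step of duration $\tau$, with the links taken in order, is

$$U=G_L\cdots G_2G_1,\qquad G_j=z^{n_j}e^{-i\theta P_{j-1}X_jP_{j+1}},\tag{2}$$

with $\theta=\kappa\tau/2$ and $z=e^{2im\tau}$. Each gate is gauge invariant. Successive steps can overlap, so $U^t$ takes $L+2t-2$ layers of parallel pulses. Throughout we choose

$$\cos\theta=-\frac1\varphi,\qquad \sin\theta=\frac1{\sqrt\varphi},\qquad \varphi=\frac{1+\sqrt5}{2},\tag{3}$$

which gives $\kappa\tau\approx4.47$.

To *restrict* a state to an interval of links, we trace out the other links and discard coherences in the two end links. This retains all gauge-invariant observables of the interval. Let $\rho_{j,\ell}(t)$ be the restriction to links $j,\dots,j+\ell$ after $t$ steps. Put $w_0=\varphi$ and $w_1=1$. In the bulk, the infinite-temperature gauge ensemble restricts to the diagonal state

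$$\rho_\infty(x_0\cdots x_\ell)=\frac{w_{x_0}w_{x_\ell}}{(1+\varphi^2)\,\varphi^{\ell}}.\tag{4}$$

Its matter density is $1/\sqrt5$.

The dynamics will be described by a channel on $\ell+1$ links. Let $\mathcal E$ attach one link to the left of an interval whose first link has value $y$. The new link takes the value $x$ with probability

$$p(x|y)=\frac{w_x}{\varphi\,w_y}\quad (xy=0),\qquad p(1|1)=0.\tag{5}$$

For a state $\rho$ of links $1,\dots,\ell+1$, define $\Phi_\ell\rho$ by applying $\mathcal E$, then $G_\ell\cdots G_1$, and restricting to links $0,\dots,\ell$.

**Theorem 1.** *Let $z$ be transcendental. There are constants $\Gamma_k<\infty$ and $\gamma_k<1$, depending only on $k$ and $z$, with the following property. Take any physical initial state in which links $0,\dots,K$ have definite values. For $1\le t\le K\le j\le L+1-t-\ell$,*

$$\big\|\rho_{j,\ell}(t)-\Phi_\ell^{\,t}\rho_{j+t,\ell}(0)\big\|_1\le\Gamma_t\,\gamma_t^{\,K-t}.\tag{6}$$

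*Moreover, for every state $\rho$ of $\ell+1$ links,*

$$\big\|\Phi_\ell^{\,t}\rho-\rho_\infty\big\|_1\le\Gamma_\ell\,\gamma_\ell^{\,t}+2\varphi^{-2t}.\tag{7}$$

The hypothesis excludes only countably many masses. By Lindemann's theorem it holds, for example, whenever $m\tau$ is a nonzero rational number.

For a Fock state we may take $K=j$. The error in Eq. (6) then vanishes in the bulk of an infinite chain, and Eq. (7) gives exponential thermalization of every local observable. The rate is uniform over all Fock states, including domain walls and aperiodic configurations. For other states, such as those produced by the ramps of Ref. [1], it suffices to fix or measure the flux on the first $K$ links. The required $K$ depends on $t$ and on the accuracy, but not on $L$.

The matter density is explicit. Up to the error in Eq. (6),

$$\langle\nu_j(t)\rangle=\frac1{\sqrt5}+\Big(-\frac1{\varphi^2}\Big)^{t}\Big[\langle\nu_{j+t}(0)\rangle-\frac1{\sqrt5}\Big].\tag{8}$$

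From the fully filled state it runs through $1,\ 0.236,\ 0.528,\ 0.416,\ 0.459,\dots$ towards $0.447$. This damped oscillation is independent of the mass and is the exact digital counterpart of the relaxation observed in Ref. [1].

The proof regards the part of the chain to the left of an interval as that interval's bath. Dual unitarity implies that a thermal bath stays thermal as it passes through any state. The main difficulty is to show that the bath becomes thermal in the first place, for every Fock configuration and every number of steps. We do this by an algebraic induction on the number of steps. A reflection symmetry then turns the same statement into Eq. (7).

The bath can also be prepared exactly, for any mass. Let $\Psi$ be a product state with $n_j=0$ on even links and with each odd link in a pure state having probability $\varphi^{-2}$ for $n_j=1$. It results from the matter-free vacuum $0101\cdots$ after one layer of gates on the odd links. It also results from the fully filled state after one shorter pulse on those links, with $\sin^2\theta_0=\varphi^{-2}$.

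**Theorem 2.** *Let $z$ be any phase, including the massless value $z=1$.*

*(a) Let $K\ge2t$ be even. Prepare links $0,\dots,K$ in $\Psi$ and the rest in any physical state. In each step, apply the gates on the even links up to $K$, then on the odd links below $K$, then on $K+1,\dots,L$ in order. For $K\le j\le L+1-t-\ell$, the left side of Eq. (6) vanishes. In particular, Eq. (8) holds exactly.*

*(b) Let $L$ be odd. Prepare the whole chain in $\Psi$ and apply $T$ layers of gates, alternately on all even and all odd links, starting with the even ones. Suppose that the last layer acts on links $j\pm\ell$, and that $\ell\le T$, $j-\ell\ge T+1$ and $j+\ell\le L-T$. Then the restriction $\rho$ to links $j-\ell,\dots,j+\ell$ satisfies*

$$\|\rho-\rho_\infty\|_1=\frac{2}{1+\varphi^2}\,\varphi^{-2(T-\ell+1)}.\tag{9}$$

Part (b) adapts the solvable-state mechanism of Refs. [8,9] to Gauss's law. Theorem 1 and part (a) go beyond that mechanism, since they require no solvability of the state being thermalized.

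These results have definite limits. They hold at the finite step (3), where energy is not conserved and the only equilibrium reached is at infinite temperature. They do not prove thermalization under the continuous evolution $e^{-iHt}$, and in this respect they complement the Hamiltonian theorems [2–4]. We do not estimate $\gamma_t$, so Theorem 1 takes the thermodynamic limit before the long-time limit. The masses $m=0$ and $m=-0.8\kappa$ of Ref. [1] give algebraic $z$ and are covered only by Theorem 2. Natural next problems are stability under changes of the step size and extensions to higher-spin links.

---

# SUPPLEMENTARY MATERIAL

### Details on the thermal ensemble

The vector $(w_0,w_1)$ is the Perron vector of the adjacency matrix $\begin{pmatrix}1&1\\1&0\end{pmatrix}$, with eigenvalue $\varphi$. The number of long admissible continuations of a link with value $x$ is thus asymptotically proportional to $w_x$. This gives Eq. (4).

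Equivalently, $\rho_\infty$ is the stationary reversible Markov chain with transition probabilities (5). The value 1 has stationary probability $\pi=1/(1+\varphi^2)$. One step of the chain changes the probability $n$ of this value to $n'=\varphi^{-2}(1-n)$, so

$$n'-\pi=-\varphi^{-2}(n-\pi).\tag{S1}$$

The map $\mathcal E$ commutes with gates on the interior links of the interval it extends. Restrictions, $\mathcal E$ and gates never increase trace distances.

### Cuts through the circuit

Assign each link a depth $\xi_j$, with $|\xi_{j+1}-\xi_j|=1$, and call such an assignment a *cut*. The gate $G_j$ may be applied when $\xi_j$ is a local minimum, and it raises $\xi_j$ by 2. On the two end links the gate is the identity. The three protocols correspond to the following initial cuts:

- Theorem 1: $\xi_j=j$.
- Theorem 2(b): $\xi_j=-1$ on even links and $\xi_j=0$ on odd links.
- Theorem 2(a): as in (b) for $j\le K$, and $\xi_j=j-K-1$ for $j\ge K$.

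A full Trotter step raises every depth by 2. Gates on adjacent links are forced to alternate, and all other pairs commute. The state on a cut is therefore independent of the order in which the cut was reached.

The restriction to an interval depends only on the depths in that interval. Indeed, two cuts that agree there are both reached from their pointwise minimum by gates on outside links. Such gates commute with the observables of the interval.

A *column* of height $k$ and foot $u$ is a stretch of links $u-k,\dots,u$ with $\xi_{u-i}=\xi_u+i$. If $\xi_{u+1}=\xi_u+1$, the gates

$$W=G_{u-k+1}\cdots G_{u-1}G_u\tag{S2}$$

produce a column of the same height with foot $u+1$. We say that $W$ *advances* the column.

### Dual unitarity and thermal columns

Let $G^{lr}_{yx}$ be the amplitude for a link to change from $x$ to $y$ when its neighbors have values $l$ and $r$. It vanishes unless both $lxr$ and $lyr$ are admissible. Put $q=-1/\varphi$. Checking the cases in Eqs. (2) and (3) gives

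$$G^{lr}_{yx}=q\,z^{y}\,(i\sqrt\varphi)^{x+y}\,(-\varphi)^{l+r}\,q^{\,xy+lr}.\tag{S3}$$

For $r,r'$ compatible with both $x$ and $y$, the gate satisfies

$$\sum_l w_l\,G^{lr}_{yx}\,\overline{G^{lr'}_{yx}}=\delta_{rr'}\,\frac{w_xw_y}{w_r}.\tag{S4}$$

This is the biunitarity condition with Perron weights familiar from subfactor theory [14]. The phase $z$ cancels, and the cases are:

| $(x,y)$ | $(r,r')$ | Left side of Eq. (S4) |
|---|---|---|
| $(0,0)$ | $(0,0)$ | $\varphi\cos^2\theta+1=\varphi$ |
| $(0,0)$ | $(1,1)$ | $\varphi+1=\varphi^2$ |
| $(0,0)$ | $(0,1)$ or $(1,0)$ | $\varphi\cos\theta+1=0$ |
| $(0,1)$ or $(1,0)$ | $(0,0)$ | $\varphi\sin^2\theta=1$ |
| $(1,1)$ | $(0,0)$ | $\varphi\cos^2\theta=1/\varphi$ |

**Lemma 1.** *Let $\rho$ be a state restricted to $[u,v]$, with $v>u$. The restriction of $W(\mathcal E^k\rho)W^\dagger$ to $[u-k+1,v]$ equals $\mathcal E^k(\rho|_{[u+1,v]})$.*

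*Proof.* The case $k=0$ is trivial. For $k=1$, let $\rho^x_{rr'}$ be the block of $\rho$ with value $x$ on link $u$ and ket and bra values $r,r'$ on link $u+1$. By Eq. (S4), the output block with value $y$ on link $u$ is

$$\sum_{l,x}\frac{w_l}{\varphi w_x}\,G^{lr}_{yx}\,\overline{G^{lr'}_{yx}}\;\rho^x_{rr'}=\delta_{rr'}\,p(y|r)\sum_x\rho^x_{rr}.$$

This is the claim. For $k>1$, the first $k-1$ gates of $W$ commute with the last application of $\mathcal E$. Apply the case $k=1$ to the remaining gate $G_{u-k+1}$, and then use induction. ∎

**Lemma 2.** *Suppose a column of height $t$ and foot $u$ is followed by increasing depths on $[u,u+\ell]$, and the restriction to $[u-t,u+\ell]$ is $\mathcal E^t\rho$. On any cut whose depths increase along $[u-t,u-t+\ell]$, with $\xi_{u-t}$ unchanged, the restriction to that interval is $\Phi_\ell^{\,t}\rho$.*

*Proof.* Apply $G_{u+\ell-1}\cdots G_u$ and restrict to $[u-t,u+\ell-1]$. By the definition of $\Phi_\ell$, the result is $\mathcal E^{t-1}\Phi_\ell\rho$. The geometry is the same as before, with height $t-1$ and foot $u-1$. Repeat $t$ times. ∎

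### Irreducibility of the column dynamics

Let a column of height $k\ge1$ advance through links with definite values $s_u$. Write its configurations as $x=(x_0,\dots,x_k)$, where $x_i$ is the value of link $u-i$ and $x_0=s_u$. Let $V_u^h$ be the span of the admissible configurations with $x_k=h$.

One advance, followed by restriction to the new column, is a channel $\mathcal T_u$ that depends only on $(s_u,s_{u+1})$. Its Kraus operators $F_u^{h'h}:V_u^h\to V_{u+1}^{h'}$ have the entries

$$F_{y,x}=\prod_{i=1}^kG^{\,x_i\,y_{i-1}}_{\,y_i\,x_{i-1}}.\tag{S5}$$

By Lemma 1, $\mathcal T_u\sigma_u=\sigma_{u+1}$, where $\sigma_u=\mathcal E^k|s_u\rangle\langle s_u|$. The state $\sigma_u$ equals a positive number $\sigma_u^h$ times the identity on each $V_u^h$.

For block-diagonal operators $Y=Y^0\oplus Y^1$, define $\|Y\|_u^2=\operatorname{tr}\sigma_uY^\dagger Y$. If $Y=\mathcal T_u^*Y'$, expanding the square gives

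$$\|Y'\|_{u+1}^2-\|Y\|_u^2=\sum_{h,h'}\sigma_u^h\,\big\|Y'^{h'}F_u^{h'h}-F_u^{h'h}Y^h\big\|_{\rm HS}^2.\tag{S6}$$

Thus $\mathcal T_u^*$ is a contraction, and it preserves a norm exactly when $Y'F=FY$ for all Kraus operators.

Now let $(s_u)$ be admissible and $N$-periodic. An *intertwiner* is an $N$-periodic block-diagonal family $Y_u$ with $Y_{u+1}F_u=F_uY_u$ for all Kraus operators. An *invariant family* is an $N$-periodic family of subspaces of the $V_u^h$ that the Kraus operators map into one another.

**Lemma 3.** *Let $z$ be transcendental. For every $k\ge1$, every $N$ and every admissible $N$-periodic sequence, each intertwiner is a multiple of the identity. Each invariant family is either zero or everything.*

*Proof.* **Step 1: the first claim implies the second.** Let $\Pi_u$ be the orthogonal projectors onto an invariant family. The operator $\mathcal T_u^*\Pi_{u+1}$ lies between 0 and 1 and has expectation 1 on the range of $\Pi_u$. Hence $\mathcal T_u^*\Pi_{u+1}\ge\Pi_u$.

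It follows that $\operatorname{tr}\sigma_u\Pi_u$ is nondecreasing in $u$, and by periodicity it is constant. Since $\sigma_u$ is faithful, $\mathcal T_u^*\Pi_{u+1}=\Pi_u$. The norms $\|\Pi_u\|_u$ are all equal, so Eq. (S6) shows that $\Pi_u$ is an intertwiner.

**Step 2: a recursion in the height.** Insert Eq. (S3) into Eq. (S5). For $1\le i<k$, the variable $x_i$ carries a factor $\eta^{x_i}$ and $y_i$ carries $(z\eta)^{y_i}$, where $\eta=-i\varphi^{3/2}$. Conjugate by the diagonal matrix $\prod_{i=1}^{k-1}\eta^{x_i}$ and remove a nonzero scalar from each Kraus operator. This changes neither claim and leaves the matrices

$$M_{y,x}=\prod_{i=1}^{k-1}\zeta^{\,y_i}\prod_{i=1}^kq^{\,y_ix_{i-1}+x_iy_{i-1}},\qquad \zeta=-\varphi^3z.\tag{S7}$$

Entries with $x_i=y_i=1$ for some $i$ are zero.

Write $b=M^{10}$, $c=M^{01}$ and $d=M^{00}$ at height $k$, and $B,C,D$ for the same matrices at height $k+1$. The spaces at height $k+1$ are $V^1\oplus V^0$ for $h=0$ and $V^0$ for $h=1$. Equation (S7) gives

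$$D=\begin{pmatrix}0&\zeta b\\c&d\end{pmatrix},\qquad B=\begin{pmatrix}qc&d\end{pmatrix},\qquad C=\begin{pmatrix}\zeta qb\\d\end{pmatrix}.\tag{S8}$$

At height 1, each $V_u^0$ is one-dimensional and $d=1$. The space $V_u^1$ is either zero or one-dimensional, and in the latter case $c\ne0$. Every intertwiner at height 1 is therefore scalar.

**Step 3: the intertwining equations.** Assume the lemma at height $k$, and take an intertwiner at height $k+1$,

$$Y^0=\begin{pmatrix}\alpha&\beta\\\mu&\delta\end{pmatrix},\qquad Y^1=\epsilon .$$

Primes denote position $u+1$. Intertwining with $D$, $B$ and $C$ means

$$\begin{aligned}
&\text{(i)}\ \ \beta'c=\zeta b\mu, &&\text{(ii)}\ \ \zeta\alpha'b+\beta'd=\zeta b\delta,\\
&\text{(iii)}\ \ \delta'c=c\alpha+d\mu, &&\text{(iv)}\ \ \zeta\mu'b+\delta'd=c\beta+d\delta,\\
&\text{(v)}\ \ q\epsilon'c=qc\alpha+d\mu, &&\text{(vi)}\ \ \epsilon'd=qc\beta+d\delta,\\
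&\text{(vii)}\ \ \zeta q\alpha'b+\beta'd=\zeta qb\epsilon,\quad &&\text{(viii)}\ \ \zeta q\mu'b+\delta'd=d\epsilon.
\end{aligned}$$

Put $\omega=\delta-\epsilon$, and use $1-q=\varphi$ and $1-1/q=\varphi^2$. The combinations (iii) − (v)/$q$, (ii) − (vii)/$q$, (iv) − (vi) and (iv) − (viii) give

$$\begin{aligned}
\omega'c&=\varphi^2d\mu, &\varphi^2\beta'd&=\zeta b\omega,\\
\zeta\mu'b+\omega'd&=\varphi c\beta,\qquad &\varphi\zeta\mu'b&=c\beta+d\omega.
\end{aligned}$$

Define $J=\begin{pmatrix}-\varphi\mu&\omega\end{pmatrix}:V^1\oplus V^0\to V^0$. These four relations and (i) yield

$$J'D=-\varphi\,dJ,\qquad \beta'B=\varphi^{-2}\zeta\,bJ,\qquad J'C=\varphi\,c\beta.\tag{S9}$$

This reduction reflects the Fibonacci fusion rule of the golden chain [15].

By Eq. (S9), the ranges of $J_u$ in $V_u^0$ and of $\beta_u$ in $V_u^1$ form an invariant family at height $k$. Hence either all $J_u$ and $\beta_u$ vanish, or all are surjective.

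**Step 4: surjectivity is impossible.** Let $\mathsf d=d_{N-1}\cdots d_0$ and $\mathsf D=D_{N-1}\cdots D_0$. Equation (S9) gives

$$J_0\mathsf D=(-\varphi)^N\mathsf dJ_0.$$

If $J_0$ is surjective, the characteristic polynomial of $(-\varphi)^N\mathsf d$ divides that of $\mathsf D$. Both polynomials are monic with coefficients in $\mathbb Q(\varphi)[\zeta]$. Since $\zeta$ is transcendental, the remainder of the division vanishes identically in $\zeta$. Divisibility therefore also holds at $\zeta=0$.

At $\zeta=0$, Eq. (S8) makes $D$ block triangular with diagonal blocks $0$ and $d$. By induction from height 1, both $\mathsf d$ and $\mathsf D$ then have exactly one nonzero eigenvalue, namely 1. Divisibility would force $(-\varphi)^N=1$, which is false.

**Step 5: conclusion.** We have $\beta=\mu=0$ and $\delta=\epsilon$. Equations (ii)–(iv) now say that $(\delta,\alpha)$ is an intertwiner at height $k$. It is scalar by the induction hypothesis, so $Y$ is scalar. ∎

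### Effective loss of boundary information

**Lemma 4.** *Let $z$ be transcendental. For each height $k$ there are $\Gamma_k<\infty$ and $\gamma_k<1$ such that, for every admissible word $s_0\cdots s_n$ and every column state $\rho$ with foot value $s_0$,*

$$\|\mathcal T_{n-1}\cdots\mathcal T_0\,\rho-\sigma_n\|_1\le\Gamma_k\gamma_k^{\,n}.$$

*Proof.* The case $k=0$ is trivial. Otherwise, the adjoint channels preserve the condition $\operatorname{tr}\sigma_uY=0$. We study them on these mean-zero operators, reading each word from right to left.

**Closed words.** We first show that the map of a word with $s_0=s_N$ has no eigenvalue $\lambda$ of modulus one. The argument follows Ref. [16].

Extend the word periodically. An eigenvector would give a nonzero family with $Y_u=\mathcal T_u^*Y_{u+1}$ and $Y_u=\lambda Y_{u+N}$. All its norms are equal, so $Y_{u+1}F_u=F_uY_u$ by Eq. (S6). The kernels of the $Y_u$ form an invariant family, so Lemma 3 shows that $Y_u$ is invertible.

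Every power $Y^a$ is then an eigenvector, on the full operator space, with eigenvalue $\lambda^a$. There are finitely many eigenvalues, so $\lambda$ is a root of unity. The family $Y_u$ is thus an intertwiner for a multiple of the period. By Lemma 3 it is scalar, and having mean zero it vanishes. This is a contradiction.

**Arbitrary words.** We use the pigeonhole argument behind the Euclidean finiteness theorem [17]. For a word $\mathbf s$, let $\mathcal N(\mathbf s)$ be the set of mean-zero operators whose norm is preserved along $\mathbf s$. It is a subspace, because the map is a contraction between Hilbert spaces.

Let $g$ be the largest integer such that $\dim\mathcal N(\mathbf s)\ge g$ for arbitrarily long words. Choose $n_0$ such that $\dim\mathcal N\le g$ for all words of length $n_0$.

Suppose $g\ge1$. Take a word with $\dim\mathcal N\ge g$ that is long enough to contain the same window of length $n_0$ at two different positions. Transport its norm-preserved subspace leftwards. At the right end of each window, the image has dimension at least $g$ and lies in $\mathcal N(\text{window})$. It therefore equals $\mathcal N(\text{window})$.

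The closed word between the right ends of the two equal windows then maps this nonzero subspace isometrically onto itself. It has an eigenvalue of modulus one, which we have excluded. Hence $g=0$.

The finitely many words of length $n_0$ are consequently strict contractions on mean-zero operators. Splitting a long word into such blocks gives uniform exponential decay. Equivalence of norms in finite dimension and trace-norm duality complete the proof. ∎

### Thermalization of local observables

*Proof of Theorem 1.* For $u\ge t$, consider the cut on which link $u-i$ has received $i$ gates for $0\le i\le t$. Links further left have received $t$ gates, and links further right have received none. This cut contains a column of height $t$ and foot $u$.

Advance the column from $u=t$ to $u=K$. Only links with definite initial values are involved, so the column stays uncorrelated with the links beyond $K$. By Lemma 4, the restriction to $[K-t,L+1]$ is within $\Gamma_t\gamma_t^{K-t}$ of

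$$\mathcal E^t\big(\rho(0)|_{[K,L+1]}\big).\tag{S10}$$

Lemma 1 preserves this form as the foot advances to $u=j+t$, whatever the state of the links it crosses. The error cannot grow. Lemma 2 then gives Eq. (6).

To prove Eq. (7), reflect the chain. The gates are reflection symmetric, so $\Phi_\ell$ becomes one advance of a column of height $\ell$, with the new foot value drawn according to Eq. (5). Thus $\Phi_\ell^{\,t}$ is an average of products of the channels $\mathcal T$ over words of the Markov chain.

By Lemma 4, each product brings its input within $\Gamma_\ell\gamma_\ell^{\,t}$ of $\mathcal E^\ell|s_t\rangle\langle s_t|$. Averaging these states over the stationary law of $s_t$ gives $\rho_\infty$. By Eq. (S1), the actual law of $s_t$ differs from the stationary one by at most $2\varphi^{-2t}$ in the 1-norm. This proves Eq. (7).

Finally, $\Phi_0$ is the Markov step (S1). Applying Eq. (6) to links $j$ and $j+1$, and using $1-2\pi=1/\sqrt5$, gives Eq. (8). ∎

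### Exact relaxation at arbitrary mass

*Proof of Theorem 2.* We use only Lemmas 1 and 2, which hold for every $z$. Call a column *thermal* if the state restricted to it and everything to its right is $\mathcal E^k$ applied to the initial state restricted to $[u,L+1]$. Here $k$ is its height and $u$ its foot. A column of height 0 on the initial cut is thermal.

Suppose a thermal column has an even foot $u$, and that links $u,u+1,u+2$ lie in the region prepared in $\Psi$. Advancing it gives $\mathcal E^k(\rho(0)|_{[u+1,L+1]})$ by Lemma 1. Link $u+1$ is independent of the rest and has the probabilities $p(\cdot|0)$, while link $u+2$ has value 0. Therefore

$$\rho(0)|_{[u+1,L+1]}=\mathcal E\big(\rho(0)|_{[u+2,L+1]}\big).$$

We have obtained a thermal column of height $k+1$ and foot $u+2$. Hence $2k$ links of $\Psi$ produce a thermal column of height $k$.

**(a)** Starting at link $K-2t$, we obtain Eq. (S10) exactly. Lemmas 1 and 2 finish the proof as before.

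**(b)** Put $a=j+T-\ell+1$, which is even. Build a thermal column of height $T+1$ to the left of link $a$. By reflection, build one of height $\ell$ to its right. The two constructions act on disjoint links, and link $a$ keeps the value 0. Writing $\bar{\mathcal E}$ for the mirror image of $\mathcal E$, the restriction to $[j-\ell,a+\ell]$ is

$$\bar{\mathcal E}^{\,\ell}\,\mathcal E^{T+1}|0\rangle\langle0|.$$

Now advance the right column leftwards $T-\ell+1$ times, using the mirror image of Lemma 1. The cut on $[j-\ell,j+\ell]$ becomes V-shaped, with both ends at depth $T$. The state on it is $\bar{\mathcal E}^{\,\ell}\mathcal E^\ell\varrho$, where $\varrho$ is the law of the Markov chain $T-\ell+1$ steps after starting from 0.

Replacing $\varrho$ by the stationary law gives $\rho_\infty$. By Eq. (S1), the trace distance between these two diagonal states is exactly $2\pi\varphi^{-2(T-\ell+1)}$, with $\pi=1/(1+\varphi^2)$.

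The gates leading from the V-shaped cut to the final cut act only on interior links of the interval. They are unitary and preserve $\rho_\infty$, whose weights depend only on the end links. The distance is therefore unchanged, which proves Eq. (9). ∎
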